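\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Exact multiplicity for singular-superlinear Schr\"odinger equations with indefinite-sign potential: the threshold dimension is six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive solutions of
$$-\Delta u+V(x)u=\lambda a(x)u^{-\gamma}+b(x)u^{p}\quad\mbox{in }\R^N$$
for subcritical $p$. The coefficients are radial and monotone, and they are constant on the ball where $b>0$; no size condition is imposed. For $3\le N\le6$ there are exactly two solutions below a threshold $\Lambda$, one at $\Lambda$ and none above it. In every dimension $N\ge7$ this count fails: there can be at least four solutions. The same dichotomy holds in a ball, for every $\gamma>0$. The main tool is a general spectral theorem with an optimal exponent. If $f$ is convex and $(f')^{(N-2)/4}$ is strictly concave where $f'>0$, then the second linearized Dirichlet eigenvalue of every radially decreasing solution of $-\Delta u=f(u)$ is positive.
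\end{abstract}

\section{Introduction}

This paper is about the exact number of solutions of
\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta u+V(x)u=\lambda a(x)u^{-\gamma}+b(x)u^p\ \mbox{ in }\R^N,\qquad u>0,\quad u\in X,
\end{equation}
where $X=\{u\in H^1(\R^N):\int Vu^2<\infty\}$, $N\ge3$, $0<\gamma<1<p<2^*-1$, $\lambda>0$, and $b$ may change sign. A solution is a positive $u\in X$ such that, for every $\psi\in X$, we have $au^{-\gamma}\psi\in L^1$ and the equation holds when tested with $\psi$. We also study the Dirichlet problem
\begin{equation}\label{D}\tag{$D_\lambda$}
-\Delta u+V_0u=\lambda u^{-\gamma}+u^p,\quad u>0\ \mbox{ in }B_\rho,\qquad u=0\ \mbox{ on }\partial B_\rho,
\end{equation}
where $V_0,\rho,\gamma>0$ are arbitrary and $u\in C^2(B_\rho)\cap C(\overline{B}_\rho)$.

Ambrosetti--Brezis--Cerami \cite{ABC} showed that a sublinear and a superlinear power together produce at least two solutions below a threshold. Haitao \cite{H} and Hirano--Saccon--Shioji \cite{HSS} obtained this conclusion for singular equations on bounded domains. See also \cite{HKS} for radial solutions, \cite{SGS} for continua of solutions and \cite{I} for minimax formulas for turning points. On $\R^N$, Alves--Santos--Silva \cite{ASS} found two solutions of \eqref{P} up to slightly beyond the Nehari extremal value. They drew a diagram with two branches and conjectured that the branches merge.

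To decide whether such a diagram contains \emph{all} the solutions, one needs an upper bound on their number. For $-\Delta u=\lambda u^q+u^p$ in a ball with $0<q<1$, the bound is two. This was proved by Tang \cite{T} for all $N\ge3$ and $p\le2^*-1$, after partial results in \cite{APY,OS}. A potential changes the nature of the question. The nonlinearity $\lambda s^{-\gamma}+s^p-V_0s$ is positive for large $\lambda$ and has two zeros for small $\lambda$, and at $\lambda=0$ one meets Kwong's uniqueness theorem \cite{K}. Convexity and subcritical growth alone do not control the number of solutions, as the example of D\'avila--del Pino--Guerra \cite{DPG} shows. We know of no earlier exact count for \eqref{P} or \eqref{D} that covers all $\lambda$ and allows a potential of arbitrary size.

We consider a homogeneous focusing ball inside a medium that is not focusing. More precisely, $V,a,b$ are radial and, for some $\rho,V_0>0$,
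\begin{itemize}
\item[$(H)_1$] $V=V_0$ and $a=b=1$ for $|x|<\rho$;
\item[$(H)_2$] on $[\rho,\infty)$ the three functions are $C^1$, with $V'\ge0$, $a'\le0$, $b'\le0$, $V(\rho)=V_0$, $0<a\le1$ and $b\le0$. Moreover, $a\in L^{2/(1+\gamma)}(\R^N)$ and $b\in L^\infty(\R^N)$.
\end{itemize}
We call these conditions $(H)$. If also $V\to\infty$, the hypotheses of \cite[Theorem 1.1]{ASS} hold.

\begin{theorem}\label{T1}
Let $3\le N\le6$ and $1<p<2^*-1$. Consider either \eqref{P} under $(H)$, or \eqref{D}. There is $\Lambda\in(0,\infty)$ such that the problem has exactly two solutions $u_\lambda,w_\lambda$ for $0<\lambda<\Lambda$, exactly one solution $u_\Lambda=w_\Lambda$ for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. Furthermore:
\begin{itemize}
\item[$a)$] the solutions are radial and nonincreasing, and $u_\lambda<w_\lambda$ for $\lambda<\Lambda$;
\item[$b)$] $u_\lambda$ and $w_\lambda$ depend continuously on $\lambda\in(0,\Lambda]$, with respect to locally uniform convergence;
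\item[$c)$] for $\lambda<\Lambda$, the regular radial solution of the linearized equation has no zero at $u_\lambda$ and exactly one zero at $w_\lambda$.
\end{itemize}
\end{theorem}

The restriction on the dimension is necessary.

\begin{theorem}\label{T2}
Let $N\ge7$ and $\gamma,V_0>0$. There is $p_0\in[1,2^*-1)$, equal to $1$ if $N\le15$, with the following property. For each $p\in(p_0,2^*-1)$ there are $\rho,\lambda>0$ for which \eqref{D} has at least four solutions. If $\gamma<1$, so does \eqref{P}, for any $V,a$ as in $(H)$ with these $\rho,V_0$, provided $b=-K$ outside $B_\rho$ and $K$ is large.
\end{theorem}

Theorem \ref{T1} rests on a result for general nonlinearities.

\begin{theorem}\label{T3}
Let $N\ge3$ and let $f$ be a $C^2$ function on an open interval $I$ such that
\begin{equation}\label{F}\tag{$F$}
f\mbox{ is convex, and }(f')^{\frac{N-2}{4}}\mbox{ is strictly concave on }\{f'>0\}.
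\end{equation}
Let $u:\overline B_R\to I$ be a radial $C^2$ solution of $-\Delta u=f(u)$ with $u'<0$ on $(0,R]$. Then the second Dirichlet eigenvalue of $-\Delta-f'(u)$ in $B_R$ is positive.
\end{theorem}

We add four remarks.
\begin{itemize}
\item[a)] Under $(H)$ and for $N\le6$, Theorem \ref{T1} shows that the two branches of \cite{ASS} merge and that there are no other solutions. We make no claim about coefficients outside $(H)$.
\item[b)] The exponent in \eqref{F} cannot be lowered. Indeed, for $p$ slightly above $2^*-1$ the positive radial solutions of $-\Delta u=u^p$ have arbitrarily large Morse index on large balls \cite{JL}. Theorem \ref{T3} requires neither a sign condition on $f$ nor monotonicity of $f(s)/s$.
\item[c)] At a simple zero of a smooth $f'$, condition \eqref{F} requires $(N-2)/4\le1$. This is the origin of the number six. Dimensions six and seven are also known to differ for radial Neumann problems with critical growth \cite{AY}.
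\item[d)] Our Pohozaev function extends the one of Erbe--Tang \cite{ET} and Pucci--Serrin \cite{PS}, which is the case $\mu=0$ in Section 2. Their condition fails in general for our nonlinearity. The new step is to subtract from $f$ its value $\mu$ at the radius under study, and to treat separately the regions where this constant carries less or more than the fraction $2/N$ of the flux.
\end{itemize}

Section 2 contains the oscillation estimates behind Theorem \ref{T3}. Section 3 reduces both problems to shooting. Sections 4 and 5 treat the low and the high dimensions, and Section 6 completes the proofs.

We use the following notation and classical facts.
\begin{itemize}
\item $2^*=2N/(N-2)$, and $c,C$ are positive constants that may vary.
\item For radial functions a prime means $d/dr$ and a dot means $r\,d/dr$.
\item Let $U$ be the regular radial solution of $-\Delta U=U^p$ with $U(0)=1$. If $p<2^*-1$, it has a first zero, where $U'<0$. If $p=2^*-1$, then $U=(1+r^2/(N(N-2)))^{-(N-2)/2}$. If $p>2^*-1$, then $U>0$ and $r^2U^{p-1}\to\frac2{p-1}(N-2-\frac2{p-1})$ as $r\to\infty$. See \cite{JL}.
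\end{itemize}

\section{Oscillation properties of the linearized equation}

In this section $f$ and $u$ are as in Theorem \ref{T3}, and $\alpha=u(0)$. Since $u$ decreases, $f(\alpha)>0$. Let $\phi$ solve
$$\phi''+\frac{N-1}r\phi'+f'(u)\phi=0,\qquad\phi(0)=1,\quad\phi'(0)=0,$$
and set
$$Z=r\phi'+(N-2)\phi,\qquad Q=r^{N-1}u'Z+r^Nf(u)\phi.$$
Differentiation gives
\begin{equation}\label{ZQ}
(r^{N-2}\phi)'=r^{N-3}Z,\qquad Z'=-rf'(u)\phi,\qquad Q'=2r^{N-1}f(u)\phi.
\end{equation}
Assume that $\phi$ has a first zero $r_0\in(0,R]$. Then $f'(\alpha)>0$, since otherwise $f'(u)\le0$ and $\phi\ge1$. Let $R_1$ be the largest number in $(0,R]$ such that $f(u)>0$ and $f'(u)>0$ on $[0,R_1)$.

\begin{lemma}\label{LG}
Let $s_*\in I$, $s_*<\alpha$, and suppose that $f'>0$ on $(s_*,\alpha]$. Put
$$h(s)=f(s)-f(s_*),\qquad H(s)=\int_{s_*}^sh,\qquad G=H/h.$$
Then $0<G(s)\le s-s_*$ and $\Psi:=NG'-\frac{N-2}2>0$ on $(s_*,\alpha]$.
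\end{lemma}
\begin{proof}
The first claim holds because $h$ increases. Let $\chi>0$ be $C^1$ and strictly concave on $(s_*,\alpha]$, let $n>0$, and put $Y(s)=\int_{s_*}^s\chi^n$. We claim that
$$YY''<\frac n{n+1}(Y')^2,$$
so that $Y^{1/(n+1)}$ is strictly concave. This is clear where $\chi'\le0$. Where $\chi'>0$, bounding $\chi$ by its tangent line gives $Y<\chi^{n+1}/((n+1)\chi')$, which is the claim.

Apply it first to $Y=h$ with $n=4/(N-2)$, and then to $Y=H$ with $n=(N+2)/(N-2)$. We obtain $G'=1-Hh'/h^2>(N-2)/(2N)$.
\end{proof}

The next proposition is the central estimate of the paper.

\begin{proposition}\label{key}
If $r_0\le R_1$, then $Z<0$ on $[r_0,R_1]$.
\end{proposition}
\begin{proof}
We have $Z(r_0)<0$. Suppose that $Z$ has a first zero $r_*$ in $(r_0,R_1]$. By \eqref{ZQ}, $\phi<0$ on $(r_0,r_*]$. Set $s_*=u(r_*)$ and $\mu=f(s_*)\ge0$. The functions $h,H,G,\Psi$ of Lemma \ref{LG} are evaluated at $u(r)$, and we put $G(s_*)=0$.

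\medskip
\noindent\textbf{Step 1.} \emph{Identities.} On $(0,r_*]$ define
$$\sigma=-ru',\qquad m=\int_0^rt^{N-1}h(u(t))\,dt,\qquad k=\frac{r^Nh}m,\qquad\theta=\frac{\mu r^2}{N\sigma}.$$
The equation for $u$ gives $r^{N-2}\sigma=m+\mu r^N/N$. Thus $0\le\theta<1$ and $m=(1-\theta)r^{N-2}\sigma$. As $h(u)$ decreases, $0\le k\le N$, and $k(r_*)=0$. Moreover,
\begin{equation}\label{base}
\dot m=km,\qquad\dot\theta=\theta(1-\theta)(N-k)\ge0,\qquad\dot\sigma=\big((1-\theta)k+N\theta+2-N\big)\sigma.
\end{equation}
Consider the Pohozaev function
$$\Pi=r^NH+\frac{m^2}{2r^{N-2}}+\frac\mu Nr^2m-NmG=m\Big(\frac{1+\theta}2\sigma-(N-k)G\Big).$$
Differentiating the first expression, we get $\dot\Pi=m\sigma(\Psi+\frac{N+2}2\theta)$. Since $\Pi(0+)=0$,
\begin{equation}\label{Pi}
0\le\Pi\le\tfrac12(1+\theta)m\sigma.
\end{equation}

The variations of $\log r$ and $\log m$ with respect to $\alpha$, at a fixed height $u$, are
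$$\tau=\frac\phi\sigma,\qquad\ell=k\tau-\frac{r^{N-1}\phi'}m.$$
We take these formulas as definitions, and put
\begin{equation}\label{DE}
E=\ell-N\tau,\qquad D=(1-\theta)\ell-(N-2)\tau=(1-\theta)E+(2-N\theta)\tau.
\end{equation}
Since $\dot\phi=(1-\theta)(k\tau-\ell)\sigma$, we have $Z=\sigma((1-\theta)k\tau-D)$. Hence
\begin{equation}\label{Dzero}
D(r_*)=0.
\end{equation}
The equation for $\phi$ gives $(m\ell)^{\displaystyle\cdot}=km(N\tau+\dot\tau)$. Using \eqref{base}, we find
$$\dot\tau=-D-N\theta\tau,\qquad\dot\ell=kB,\qquad\mbox{where }B:=\dot\tau-E=-D-E-N\theta\tau.$$
It follows that $\dot E+NE=-(N-k)B$ and
\begin{equation}\label{Ddot}
\dot D=\big(N-2-N\theta-2(1-\theta)k\big)D+(1-\theta)(2-N\theta)k\tau.
\end{equation}
Since $r^NH=kmG$, these relations yield
\begin{align*}
(m\sigma D)^{\displaystyle\cdot}&=km\sigma\big(\theta D+(1-\theta)(2-N\theta)\tau\big),\\
(r^NHE)^{\displaystyle\cdot}&=-km\big(\sigma E+(N-k)GB\big).
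\end{align*}
Now define
$$W=\tfrac12m\sigma D-r^NHE.$$
We have $m(N-k)G=\frac12(1+\theta)m\sigma-\Pi$ and, by \eqref{DE},
$$\theta D+(1-\theta)(2-N\theta)\tau+2E+(1+\theta)B=-(N+2)\theta\tau.$$
Therefore
\begin{align}
\dot W&=-k\Big(\Pi B+\frac{N+2}2\theta m\sigma\tau\Big),\label{W1}\\
(W+\Pi\ell)^{\displaystyle\cdot}&=m\sigma\Big(\Psi\ell+\frac{N+2}2\theta(\ell-k\tau)\Big).\label{W2}
\end{align}
The functions $W,\Pi,\ell,D,E$ are continuous up to $r_*$. As $r\to0$ we have $\tau,\ell=O(r^{-2})$, so $W+\Pi\ell=O(r^{N-2})\to0$.

\medskip
\noindent\textbf{Step 2.} \emph{If $r_1\in[r_0,r_*]$ and $N\theta(r_1)\le2$, then $D(r_1)>0$.}

By \eqref{base}, $N\theta\le2$ on $(0,r_1]$. On $(0,r_0]$ we have $\phi'<0$ and $\tau\ge0$, so $\ell\ge\ell-k\tau>0$. If $\ell(r_1)>0$, the claim follows from \eqref{DE} and $\tau(r_1)\le0$.

Otherwise let $r_2\in(r_0,r_1]$ be the first zero of $\ell$. Both $\ell$ and $\ell-k\tau$ are positive on $(0,r_2)$. Hence \eqref{W2} gives $W(r_2)>0$. Also $E(r_2)=-N\tau(r_2)>0$.

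We show that $W$ and $E$ stay positive on $[r_2,r_1]$. As long as they do, the definition of $W$ gives $D>0$, and so $B\le N\theta|\tau|$. By \eqref{Pi} and \eqref{W1},
$$\dot W\ge\tfrac12km\sigma\theta|\tau|\big(N+2-N(1+\theta)\big)=\tfrac12km\sigma\theta|\tau|(2-N\theta)\ge0.$$
Thus $W\ge W(r_2)>0$ up to and including a first zero of $E$. At such a zero, \eqref{DE} would give $D=(2-N\theta)\tau\le0$, hence $W\le0$. This is impossible. So $W,E>0$ at $r_1$, and $D(r_1)>0$.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.} By Step 2 and \eqref{Dzero}, $N\theta(r_*)>2$. Let $r_1=\inf\{r\ge r_0:N\theta(r)>2\}$. Then $D(r_1)>0$: this follows from Step 2 if $r_1>r_0$, and from $D(r_0)=(1-\theta)\ell(r_0)$ otherwise. On $[r_1,r_*]$ the last term of \eqref{Ddot} is nonnegative. Hence $D(r_*)>0$, contradicting \eqref{Dzero}.
\end{proof}

\begin{proposition}\label{osc}
We have $\phi<0$ on $(r_0,R]$. At each point of $[r_0,R]$,
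$$Z<0\ \mbox{ if }f(u)\ge0,\qquad Q>0\ \mbox{ if }f(u)\le0.$$
\end{proposition}
\begin{proof}
Where $f(u)\phi=0$, the conditions $Z<0$ and $Q>0$ are equivalent. Both hold at $r_0$. By convexity of $f$, there is $R_2\in[R_1,R]$ such that $f(u)<0$ on $(R_1,R_2)$ and $f(u)\ge0\ge f'(u)$ on $(R_2,R]$. Starting at $r_0$, we pass through these intervals in order.

On $[r_0,R_1]$ we use Proposition \ref{key} and \eqref{ZQ}. On $(R_1,R_2)$, $Q$ increases while $\phi<0$. At a second zero of $\phi$ we would have $\phi'>0$ and hence $Q<0$, so there is none. Finally, on $(R_2,R]$ the function $Z$ is nonincreasing while $\phi\le0$, and $Z<0$ makes $r^{N-2}\phi$ decrease.
\end{proof}

\section{Topological structures associated to the shooting problem}

In this section $N\ge3$ and $1<p<2^*-1$. From now on
$$f(s)=\lambda s^{-\gamma}+s^p-V_0s.$$
For \eqref{P} put $T=\infty$ and $g(r,s)=\lambda a(r)s^{-\gamma}+b(r)s^p-V(r)s$. For \eqref{D} put $T=\rho$ and $g(r,s)=f(s)$. In both cases $g$ is nonincreasing in $r$ and equals $f$ for $r<\rho$. In the first case it jumps strictly downwards at $\rho$.

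Let $u(r;\alpha)$ be the maximal positive $C^1$ solution of
\begin{equation}\label{ivp}
u''+\frac{N-1}ru'+g(r,u)=0,\qquad u(0)=\alpha>0,\quad u'(0)=0.
\end{equation}
Let $[0,R(\alpha))$ be its domain, and put $\phi=\partial_\alpha u$ and $Z=r\phi'+(N-2)\phi$. We split the initial heights into
\begin{align*}
\cS^-_\lambda&=\{\alpha:R(\alpha)<T\mbox{ and }u\to0\mbox{ as }r\uparrow R(\alpha)\},\\
\cS^0_\lambda&=\{\alpha:R(\alpha)=T\mbox{ and }u\to0\mbox{ as }r\uparrow T\},\\
\cS^+_\lambda&=(0,\infty)\setminus(\cS^-_\lambda\cup\cS^0_\lambda).
\end{align*}

\begin{lemma}\label{rad}
The solutions of either problem are exactly the functions $u(|x|;\alpha)$ with $\alpha\in\cS^0_\lambda$.
\end{lemma}
\begin{proof}
Let $u$ solve \eqref{P}. Since $-\Delta(u-1)^+\le\lambda+u^p$ and $p$ is subcritical, $u$ is locally bounded. The weak Harnack inequality then bounds $u$ locally away from zero. So $u\in W^{2,q}_{loc}$ for all $q<\infty$.

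We use moving planes with small sets, as in \cite{BN}. For $t>0$ and $x_1>t$, put $x^t=(2t-x_1,x')$, $u_t(x)=u(x^t)$ and $v_t=(u-u_t)^+$. Both $v_t$, extended by zero, and its reflection belong to $X$. Test the equation with these two functions and use $g(|x^t|,\cdot)\ge g(|x|,\cdot)$. The only part of $g$ that increases in $s$ is $b^+s^p$. Hence
\begin{equation}\label{mp}
\|v_t\|_{2^*}^2\le C\int_{B_\rho}v_t^2,
\end{equation}
with $C$ independent of $t$. For \eqref{D} the same inequality follows on $B_\rho\cap\{x_1>t\}$, by testing with $(u-u_t-\varepsilon)^+$ and letting $\varepsilon\to0$.

By \eqref{mp} and H\"older's inequality, $v_t=0$ whenever $\{v_t>0\}\cap B_\rho$ has small measure. Thus $t_0=\inf\{t>0:v_{t'}=0\mbox{ for all }t'\ge t\}<\rho$. Suppose $t_0>0$. Then $u_{t_0}\not\equiv u$, because of the jump of $b$ or of the boundary condition. The strong maximum principle gives $u_{t_0}>u$ for $x_1>t_0$. The measure above is then small for all $t$ near $t_0$, a contradiction. So $t_0=0$ in every direction, and $u$ is radial. Radial $H^1$ functions vanish at infinity, so $u(0)\in\cS^0_\lambda$.

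The converse needs proof only for \eqref{P}. If $\alpha\in\cS^0_\lambda$, then $v=(u-\varepsilon)^+$ has compact support, and
$$\int(|\nabla v|^2+Vv^2)\le\lambda\|a\|_{2/(1+\gamma)}\|v\|_2^{1-\gamma}+\int_{B_\rho}u^{p+1}.$$
Letting $\varepsilon\to0$ shows that $u\in X$. The weak formulation extends from compactly supported functions to all nonnegative $\psi\in X$ by cutting off and monotone convergence. It then holds for all $\psi\in X$ by linearity.
\end{proof}

\begin{lemma}\label{top}
The following statements hold.
\begin{itemize}
\item[$a)$] If $u'>0$ somewhere, then $\alpha\in\cS_\lambda^+$. If $\alpha\in\cS^0_\lambda$, then $u'<0$ on $(0,\rho]\cap(0,T)$.
\item[$b)$] The sets $\{(\lambda,\alpha):\alpha\in\cS^\pm_\lambda\}$ are open.
\item[$c)$] All small and all large $\alpha$ belong to $\cS^-_\lambda$, and $R(\alpha)\to0$ as $\alpha\to0$ or $\alpha\to\infty$. This is locally uniform in $\lambda$.
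\item[$d)$] $\cS^+_\lambda\ne\emptyset$ for small $\lambda$, and $\cS^-_\lambda=(0,\infty)$ for large $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
$a)$ Let $u'(r_1)>0$, and let $r_2\in[0,r_1)$ be the last zero of $u'$ before $r_1$. The energy $\frac12u'^2+\int_{u(r_2)}^ug(r,s)\,ds$ vanishes at $r_2$. Afterwards it is negative and nonincreasing as long as $u\ge u(r_2)$. So $u$ never returns to the level $u(r_2)$, and $\alpha\in\cS^+_\lambda$.

Let $\alpha\in\cS_\lambda^0$, so that $u'\le0$. A zero of $u'$ in $(0,\rho)$ would also be a zero of $u''$, and $u$ would be constant on $[0,\rho]$. This is impossible for \eqref{D}. For \eqref{P} it remains to exclude $u'(\rho)=0$. That equality implies $u''(\rho-)\ge0$, hence $u''(\rho+)>0$, which contradicts $u'\le0$.

$b)$ For \eqref{D}, solutions of \eqref{ivp} are bounded because their energy decreases. Thus $\alpha\in\cS_\lambda^+$ means that $u>0$ on $[0,\rho]$, an open condition. For \eqref{P}, a nonincreasing solution cannot have a positive limit at infinity, since then $g(r,u)\le-c$ for large $r$. Thus $\alpha\in\cS^+_\lambda$ means that $u'>0$ somewhere, which is also open.

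Let $\alpha\in\cS^-_\lambda$. On bounded ranges of $r$ we have $g>0$ for small $s$. Hence $-r^{N-1}u'$ is positive and increasing near $R(\alpha)$. At a fixed radius close to $R(\alpha)$, nearby solutions are small and have slope below a fixed negative number. Their flux also increases, so they vanish shortly afterwards.

$c)$ For small $\alpha$ we have $f\ge\lambda\alpha^{-\gamma}/2$ on $(0,\alpha]$, so $R(\alpha)\le C\alpha^{(1+\gamma)/2}$. For large $\alpha$, the function $v(y)=u(\alpha^{(1-p)/2}y)/\alpha$ solves
$$-\Delta v=v^p+\lambda\alpha^{-p-\gamma}v^{-\gamma}-V_0\alpha^{1-p}v.$$
It converges in $C^1$ to the Lane--Emden solution on compact subsets of $[0,y_0)$, where $y_0$ is the first zero of that solution. Since $\Delta v\le V_0\alpha^{1-p}v$, its slope stays below a negative constant near $y_0$. Hence $v$ vanishes before $y_0+1$.

$d)$ For small $\lambda$ there is $\alpha$ with $f(\alpha)<0$, and $a)$ applies. For large $\lambda$, the quotient $f(s)/s$ exceeds twice the first Dirichlet eigenvalue of $B_\rho$ for all $s>0$. Sturm comparison then gives $R(\alpha)<\rho$.
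\end{proof}

Fix $s_0>0$ such that $f>0$ and $f'<0$ on $(0,s_0]$. Given a solution $u$, we call $r_1<T$ a \emph{tail radius} if $r_1\ge\rho$ in the case of \eqref{P}, and if $u(r_1)<s_0$ in the case of \eqref{D}. For $r\ge r_1$, both $g(r,s)$ and $g(r,s)/s$ are nonincreasing in $s$; for \eqref{D} we restrict to $s\le s_0$. A subsolution minus a supersolution is therefore subharmonic where it is positive. So the comparison principle holds beyond a tail radius.

\section{Multiplicity of solutions for $3\le N\le6$}

Throughout this section $3\le N\le6$ and $1<p<2^*-1$.

\begin{lemma}\label{LF}
The function $f$ satisfies \eqref{F} on $(0,\infty)$.
\end{lemma}
\begin{proof}
Clearly $f''>0$. Put $\vartheta=(N-2)/4\le1$. It suffices to show that $f'f'''<(1-\vartheta)(f'')^2$ where $f'>0$. This is clear if $f'''<0$. If $f'''\ge0$, then $p>2$, and with $A=ps^{p-1}$,
$$f'<A,\qquad sf''>(p-1)A,\qquad s^2f'''<(p-1)(p-2)A.$$
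Hence $f'f'''/(f'')^2<1-\frac1{p-1}<1-\vartheta$.
\end{proof}

\begin{lemma}\label{exit}
Let $\alpha\in\cS^0_\lambda$, and suppose that $\phi$ vanishes in $(0,T)$. Then it vanishes exactly once, and for some $\delta>0$,
$$(\alpha-\delta,\alpha)\subset\cS^+_\lambda,\qquad(\alpha,\alpha+\delta)\subset\cS^-_\lambda.$$
\end{lemma}
\begin{proof}
Let $r_0$ be the first zero of $\phi$.

\medskip
\noindent\textbf{Claim.} \emph{There is a tail radius $r_1>r_0$ such that $\phi<0$ on $(r_0,r_1]$ and $Z(r_1)<0$.}

For \eqref{D} this follows from Lemma \ref{LF} and Proposition \ref{osc}. Consider \eqref{P}. If $r_0\ge\rho$, take $r_1$ slightly above $r_0$. If $r_0<\rho$ and $f(u(\rho))\ge0$, Proposition \ref{osc} allows $r_1=\rho$.

In the remaining case, Proposition \ref{osc} gives $\phi(\rho)<0$ and $Q(\rho-)>0$. With $\sigma=-ru'\ge0$, extend $Q$ to $r>\rho$ by
$$Q=r^{N-1}u'Z+r^Ng(r,u)\phi=r^{N-1}(\sigma'\phi-\sigma\phi').$$
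Then $Q'=r^{N-1}(2g+rg_r)\phi$, and the jump of $g$ gives $Q(\rho+)>0$. Let $(\rho,r_2)$ be the maximal interval on which $\phi<0$ and $g(r,u)<0$. On it $Q\ge Q(\rho+)$.

If $r_2<\infty$, then $g\phi=0$ at $r_2$, so $Z(r_2)<0$. This excludes $\phi(r_2)=0$, and we take $r_1=r_2$. If $r_2=\infty$ and the claim fails, then $Z\ge0$ on $(\rho,\infty)$, and so $|\phi|\le Cr^{2-N}$. Consequently
$$(\sigma/\phi)'=\frac{Q}{r^{N-1}\phi^2}\ge cr^{N-3}.$$
This contradicts $\sigma/\phi\le0$, and the claim follows.

\medskip
Let $d$ solve $d''+\frac{N-1}rd'+q(r)d=0$ for $r\ge r_1$, where $q\le0$. Suppose that $d$ and $Z_d=rd'+(N-2)d$ are negative at $r_1$. As in \eqref{ZQ}, $Z_d$ is then nonincreasing, and
\begin{equation}\label{tail}
d(r)\le\max\Big\{d(r_1),\frac{Z_d(r_1)}{N-2}\Big\}<0\qquad(r\ge r_1).
\end{equation}
Taking $d=\phi$, we see that $\phi$ has no second zero.

For $\xi$ near $\alpha$, \eqref{tail} also applies to $d=(u(\cdot;\xi)-u(\cdot;\alpha))/(\xi-\alpha)$, as long as both solutions exist. For \eqref{D} we use here that both keep decreasing below $s_0$. Recall that $u(r;\alpha)\to0$ as $r\uparrow T$. So $u(\cdot;\xi)$ vanishes before $T$ if $\xi>\alpha$, and stays away from zero if $\xi<\alpha$.
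\end{proof}

The next proof uses a Picone-type identity in which $b$ cancels. A cancellation of this kind underlies the uniqueness theorem of G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GL} for stable solutions of indefinite problems.

\begin{lemma}\label{stable}
If $\alpha\in\cS^0_\lambda$ and $\phi>0$ on $[0,T)$, then $\alpha=\min\cS^0_\lambda$.
\end{lemma}
\begin{proof}
Let $u=u(\cdot;\alpha)$, and suppose that $w$ is a solution with $w(0)<\alpha$. Put $y=w/u$, $\psi=u(y^{1-p}-1)$ and $L=\Delta+g_s(r,u)$. From
$$u^{-2}\,\mathrm{div}(u^2\nabla y)=y\Big(\frac{g(r,u)}u-\frac{g(r,w)}w\Big)$$
we obtain
$$L\psi=p(p-1)uy^{-p-1}y'^2+\lambda au^{-\gamma}\big[(p-1)y^{-p-\gamma}-(p+\gamma)y^{1-p}+1+\gamma\big].$$
By Young's inequality the bracket is nonnegative, and it vanishes only for $y=1$. Hence $r^{N-1}\phi^2(\psi/\phi)'$ is positive and nondecreasing. Since $\psi(0)>0$, we get $\psi>0$, that is, $w<u$. For a tail radius $r_1$ of $u$ we also get
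$$\psi(r)\ge\phi_2(r):=\phi(r)\Big(\psi(0)+c\int_{r_1}^r\frac{dt}{t^{N-1}\phi^2}\Big)\qquad(r\ge r_1).$$
Beyond $r_1$ the function $y(r_1)u$ is a subsolution, so $w\ge y(r_1)u$. Therefore $\psi\le Cu\to0$ as $r\uparrow T$.

Thus $\phi$ and $\phi_2$ are independent solutions of $Lv=0$ that tend to zero at $T$. Some nontrivial combination of them vanishes at $r_1$ as well. Since $g_s(r,u)\le0$ on $(r_1,T)$, this contradicts the maximum principle.
\end{proof}

\begin{proposition}\label{count}
If $\cS^+_\lambda=\emptyset$, then $\cS^0_\lambda$ has at most one element. Otherwise $\cS^+_\lambda$ is an interval $(\alpha_-,\alpha_+)$, and $\cS^0_\lambda=\{\alpha_-,\alpha_+\}$.
\end{proposition}
\begin{proof}
By Lemma \ref{top}, $\cS^0_\lambda$ is compact. By Lemmas \ref{exit} and \ref{stable}, each of its elements other than the minimum has $\cS^+_\lambda$ immediately on its left and $\cS^-_\lambda$ immediately on its right. This proves the first assertion.

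Suppose that $\alpha_1<\alpha_2$ are two such elements. The component of $\cS^-_\lambda$ that starts at $\alpha_1$ ends at a point of $\cS^0_\lambda\cap(\alpha_1,\alpha_2]$. That point has $\cS^-_\lambda$ on its left, a contradiction. So $\cS^0_\lambda$ has at most two elements. Both endpoints of every component of $\cS^+_\lambda$ lie in $\cS^0_\lambda$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{slide}
If $\cS^0_{\lambda_0}\ne\emptyset$ and $0<\lambda<\lambda_0$, then $\cS^+_\lambda\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $w$ be a solution for $\lambda_0$. It is a strict supersolution for $\lambda$. Fix a tail radius $r_1$ of $w$, with $s_0$ chosen for $\lambda$, and suppose that $\cS^+_\lambda=\emptyset$. Extend $u(\cdot;\alpha)$ by zero beyond $R(\alpha)$. These functions are nonincreasing, so they depend continuously on $\alpha$ in $C([0,r_1])$. The set
$$A=\{\alpha:u(\cdot;\alpha)<w\mbox{ on }[0,r_1]\}$$
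is therefore open, and it contains all small $\alpha$.

If $\alpha>0$ lies in the closure of $A$, comparison beyond $r_1$ gives $u(\cdot;\alpha)\le w$ on $[0,T)$. The strong maximum principle makes this inequality strict, so $\alpha\in A$. Hence $A=(0,\infty)$, which is absurd because $w(0)\notin A$.
\end{proof}

\section{Multiplicity of solutions for $N\ge7$}

In this section $N\ge7$, and we consider \eqref{ivp} with $g=f$ for all $r$. When $\min f>0$, every solution decreases and vanishes at a finite radius $R(\alpha)$.

\begin{lemma}\label{two}
There is $p_0\in[1,2^*-1)$, equal to $1$ if $N\le15$, such that for each $p\in(p_0,2^*-1)$ one can find $\lambda,\alpha$ for which $\min f>0$ and $\phi$ has at least two zeros in $(0,R(\alpha))$.
\end{lemma}
\begin{proof}
Zeros of $\phi$ are simple, so they persist under small changes of $\lambda$ and $p$.

\medskip
\noindent\textbf{Case $N\le15$.} Given $p$, choose $\lambda$ so that $\min f=f(s_c)=0$, and put $\kappa=f''(s_c)/2>0$. Take $\alpha=s_c+\eta$ and use the variable $y=\sqrt{\kappa\eta}\,r$. As $\eta\downarrow0$, $(u-s_c)/\eta$ converges locally to the solution of $-\Delta S=S^2$ with $S(0)=1$. Likewise $\phi$ converges to a solution of $-\Delta\phi_0=2S\phi_0$.

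Since $2>2^*-1$, we have $2y^2S\to4(N-4)$ as $y\to\infty$. This limit exceeds $(N-2)^2/4$ for $7\le N\le15$, so $\phi_0$ has infinitely many zeros. We fix a small $\eta$ and then increase $\lambda$ slightly.

\medskip
\noindent\textbf{Case $N\ge16$.} It suffices to treat $p=2^*-1$. Fix $\lambda$ with $\min f>0$. Put $\beta=(N-2)/2>2$ and $F(s)=\int_1^sf$. Choose $s_1$ such that, for $s\ge s_1$,
$$F\ge0,\qquad f\le s^p,\qquad-2V_0s^2\le NF-\beta sf\le-\tfrac12V_0s^2.$$
The functions $U=r^\beta u$ and $J=\frac12\dot U^2-\frac12\beta^2U^2+r^NF(u)$ satisfy
$$\ddot U=\beta^2U-r^{\beta+2}f(u),\qquad J'=r^{N-1}\big(NF(u)-\beta uf(u)\big),\qquad J(0)=0.$$

Let $\alpha\to\infty$ and put $\varepsilon=\alpha^{-1/\beta}$. Then $U(\varepsilon e^t)$ converges in $C^1_{loc}(\R)$ to a positive homoclinic solution $U_0$ of $\partial_t^2U_0=\beta^2U_0-U_0^p$. Also $u\ge c\alpha$ on $[0,\varepsilon]$. So $J\le-c\varepsilon^2$ for $r\ge\varepsilon$, as long as $u\ge s_1$. In that range,
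\begin{equation}\label{low}
U\ge c\varepsilon.
\end{equation}
Fix $\nu\in(2,\beta)$ and let $\delta^{p-1}=\beta^2-\nu^2$. Choose $M\ge1$ with $U_0<\delta$ on $[\log M,\infty)$. Put $r_1=M\varepsilon$, and let $r_2>r_1$ be the first radius at which $U=\delta$ or $u=s_1$. Then $r_2/\varepsilon\to\infty$. On $[r_1,r_2]$ we have $\ddot U\ge\nu^2U$, hence
\begin{equation}\label{up}
U(r)\le\delta(r_1/r)^\nu+U(r_2)(r/r_2)^\nu.
\end{equation}
At $r=\sqrt{r_1r_2}$, the bounds \eqref{low} and \eqref{up} give $r_2\le C\varepsilon^{1-2/\nu}\to0$.

Suppose that $u(r_2)=s_1$. Then $U(r_2)=s_1r_2^\beta$, and \eqref{low} gives $r_2\ge c\varepsilon^{1/\beta}>\sqrt\varepsilon$. Now \eqref{up} yields $U(\sqrt\varepsilon)\le C\varepsilon^{\nu/2}$, which contradicts \eqref{low}. Thus $U(r_2)=\delta$ and $\dot U(r_2)\ge0$.

Since $U$ is uniformly bounded on $(0,r_2]$, we also have $|J(r_2)|\le Cr_2^2\to0$. Hence $U(r_2e^t)$ converges locally to a translate of $U_0$.

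The function $\chi=r^\beta\phi$ solves $\ddot\chi=(\beta^2-r^2f'(u))\chi$. At both scales $\varepsilon$ and $r_2$, the limiting quadratic form is, up to translation,
$$\int_\R\big((\partial_t\zeta)^2+(\beta^2-pU_0^{p-1})\zeta^2\big)\,dt.$$
It is negative at $\zeta=U_0$, and hence at some compactly supported $\zeta$. By Sturm's theorem, $\phi$ vanishes in $[\varepsilon/C,C\varepsilon]$ and in $[r_2/C,Cr_2]$. These intervals are disjoint for large $\alpha$.
\end{proof}

\begin{lemma}\label{zig}
For $p,\lambda,\alpha$ as in Lemma \ref{two}, there are $0<\xi_1<\xi_2<\alpha$ such that $R(\xi_1)>R(\alpha)>R(\xi_2)$.
\end{lemma}
\begin{proof}
For $0<\xi<\alpha$, let $n(\xi)$ be the number of intersections of the graphs of $u(\cdot;\xi)$ and $u(\cdot;\alpha)$ at positive height. These intersections are transversal. By comparison, the graphs meet at most once at heights in $[0,s_0]$, a common zero included. Thus $n$ is finite. For $\xi$ near any $\xi_0\in(0,\alpha)$ it follows that
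$$\mbox{either }\ n(\xi)=n(\xi_0),\qquad\mbox{or }\ n(\xi)=n(\xi_0)+1\ \mbox{ and }\ R(\xi)\ne R(\alpha).$$

We have $n=0$ for small $\xi$, and $n\ge2$ for $\xi$ near $\alpha$. For $j=1,2$ put $\xi_j^*=\inf\{\xi:n(\xi)\ge j\}$. The alternative above gives $n(\xi_j^*)=j-1$ and $\xi_1^*<\xi_2^*$. It also gives points $\xi_j$, arbitrarily close to $\xi_j^*$, with $n(\xi_j)=j$ and $R(\xi_j)\ne R(\alpha)$. Since $u(\cdot;\xi_j)$ starts below $u(\cdot;\alpha)$ and crosses it exactly $j$ times, the stated inequalities follow.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{osc}, $\phi$ has at most one zero in $(0,R]$. So at most one radial eigenvalue is nonpositive. The function $-u'$ solves the linearized equation in the sector of first spherical harmonics, and it is positive on $(0,R]$. Hence all eigenvalues in that sector, and in the higher ones, are positive.
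\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{rad}, we must count the elements of $\cS^0_\lambda$. Put
$$\Lambda=\sup\{\lambda>0:\cS^0_\lambda\ne\emptyset\}.$$
Lemma \ref{top} gives $0<\Lambda<\infty$. By parts $b)$ and $c)$ of that lemma, $\cS^0_\Lambda\ne\emptyset$.

For $\lambda<\Lambda$, Lemma \ref{slide} and Proposition \ref{count} give exactly two elements $\alpha_-(\lambda)<\alpha_+(\lambda)$. They define $u_\lambda$ and $w_\lambda$. If $\cS^+_\Lambda$ were nonempty, it would remain so for slightly larger $\lambda$, and there would be solutions beyond $\Lambda$. So $\cS^+_\Lambda=\emptyset$, and $\cS^0_\Lambda$ is a single point.

Monotonicity in $r$ is Lemma \ref{top} $a)$. To obtain $u_\lambda<w_\lambda$, repeat the proof of Lemma \ref{slide} with $w=w_\lambda$ and $\alpha\in(0,\alpha_-]$. This proves $a)$.

Let $\lambda_n\to\lambda\in(0,\Lambda]$. The sequences $\alpha_\pm(\lambda_n)$ stay in a compact subset of $(0,\infty)$, and their limit points lie in $\cS^0_\lambda$. Every point of $\cS_\lambda^+$ eventually lies between them. Hence $\alpha_\pm$ are continuous, which gives $b)$. Finally, $c)$ follows from Lemmas \ref{exit} and \ref{stable}.
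\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $p,\lambda$ and $\xi_1<\xi_2<\alpha$ from Lemmas \ref{two} and \ref{zig}, and choose $\rho\in(R(\xi_2),R(\alpha))$. For \eqref{D},
$$\xi_1,\alpha\in\cS^+_\lambda,\qquad\xi_2\in\cS^-_\lambda.$$

The same holds for \eqref{P} when $K$ is large. Indeed, the solution starting at $\xi_2$ vanishes before $\rho$. The other two are positive at $\rho$, with Cauchy data independent of $K$. Beyond $\rho$ they satisfy $u''\ge cK-C$ as long as $u'\le0$ and $u\ge u(\rho)/2$. So their derivatives become positive, and Lemma \ref{top} $a)$ applies.

The sets $\cS^\pm_\lambda$ are open and disjoint, and $\cS^-_\lambda$ contains all small and all large heights. Therefore $\cS^0_\lambda$ meets each of the intervals $(0,\xi_1)$, $(\xi_1,\xi_2)$, $(\xi_2,\alpha)$ and $(\alpha,\infty)$. Lemma \ref{rad} gives four solutions.
\end{proof}

\end{document}
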